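# A short proof of the dynamic relative compression theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bille et al. showed that a string compressed relative to a reference string supports access and edits in time O(log n / log log n), where n is the size of the optimal compression. We give a simpler proof of both of their trade-offs, with deterministic worst-case operations. It assumes only three classical static tools: suffix arrays, fusion nodes and perfect hashing.

## 1. The theorem and what is new

Fix a reference string $R$ of length $r$. A *block* is a nonempty substring of $R$, given by the endpoints of an occurrence. A *cover* of a string $S$ is a sequence of blocks whose concatenation is $S$. Let $n$ be the size of a smallest cover of the current $S$. As in [1], all characters of $S$ occur in $R$, so that a cover exists.

We use the word RAM with standard arithmetic, where a character or a position fits in a $w$-bit word. Space is the number of allocated words. Logarithmic expressions in bounds are read as 1 for small arguments.

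**Theorem** (Theorem 1 of [1]). *A cover of $S$ can be maintained under access, replacement, insertion and deletion of single characters*

1. *in $O(n+r)$ space and $O(\log n/\log\log n+\log\log r)$ worst-case time per operation, or*
2. *in $O(n+r\log^\varepsilon r)$ space and $O(\log n/\log\log n)$ worst-case time per operation, for any constant $\varepsilon>0$.*

### Previous work

The only proof I know is that of [1]. It has two parts.

* **Dynamic partial sums.** It extends the runs and representatives of Pătraşcu and Demaine [2] to support dividing and merging entries. This uses dynamic fusion nodes [3], incremental rebuilding [4] and Willard's deamortized B-trees [5].
* **Substring concatenation.** One trade-off uses heavy paths, constant-time weighted ancestors in suffix trees [6] and compact range queries [7]. The other uses an unrooted LCP structure [8].

Later work gives another weighted ancestor structure [9], a heavy-path method for merging suffix array intervals [10], and an offline algorithm for concatenation [11].

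### What is new

The bounds are those of [1], and I keep its two-part outline. Four ideas simplify the proof.

| Idea | What it removes |
|---|---|
| Blocks are grouped into constant-size chunks, and an edit rewrites only two sibling chunks. | Dividing and merging inside a partial sums structure |
| A tree node at level $\ell$ has degree $O(\ell^{1/4})$, and an edit repairs only the lowest unbalanced node. | Deamortized B-trees |
| Subtrees are long, so an outdated static search structure errs by at most two children. | Runs, representatives and dynamic fusion nodes |
| A substring is represented by its suffix rank with the most trailing zeros. | Heavy paths, weighted ancestors and unrooted LCP queries |

One concatenation algorithm now serves both trade-offs. No lemma of [1] and no dynamic data structure is assumed. The general partial sums theorem of [1] turns out to be unnecessary, and I do not reprove it.

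Several ingredients are borrowed.

* Merging adjacent blocks after an edit comes from [12, 1].
* Weight-balanced B-trees come from [13], and level-dependent degrees from [14].
* Buffering small updates in a word comes from [4, 15].
* Searching the ranks of shifted suffixes is standard; see [10].
* The number with the most trailing zeros is the "2-fattest number" used in [7].
* Lemma 4 is a version of the weak prefix search of [7]. I include a short proof based on their ideas.

### Tools

**(T1) Suffix arrays** [16, 17]. Let $T_0<T_1<\dots<T_r$ be the suffixes of $R$, with $T_0$ empty, and call $p$ the *rank* of $T_p$. With $O(r)$ words we can convert between ranks and starting positions in $O(1)$ time. We can also compute in $O(1)$ time the length $\operatorname{lcp}(T_p,T_q)$ of the longest common prefix.

**(T2) Static fusion nodes** [18]. A set of $k=O(w)$ word-size integers can be preprocessed, in $O(k^4)$ time and working space, into $O(k)$ words. The number of elements smaller than a given integer is then found in $O(1)$ time.

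**(T3) Perfect hashing** [19]. A set of $s$ keys of $O(w)$ bits has a bijection to $\{1,\dots,s\}$ that occupies $O(s+w)$ bits and is evaluated in $O(1)$ time. This gives constant-time static dictionaries of $O(s+1)$ words. It also stores a $\beta$-bit value for each key in $O(s\beta+w)$ bits, if lookups of other keys may return garbage.

## 2. Proof of the theorem from two propositions

Sections 3 and 4 prove the following.

**Proposition A.** *Consider a list of $M\ge1$ items laid end to end, each with a positive integer length and $O(1)$ words of data. In $O(M)$ space we can support these operations in $O(\log M/\log\log M)$ worst-case time.*

* ***Locate*** *a position: return the item containing it and the offset in that item. If $M\ge2$, also return an adjacent item of the data structure's choice, called the partner.*
* ***Rewrite:*** *replace the item just located and its partner, if any, by one or more items. This must change $M$ by at most 2 and the total length by at most 1.*

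**Proposition B.** *Given blocks $x$ and $y$, we can find an occurrence of $xy$ in $R$, or report that there is none, in $O(\log\log r)$ time with $O(r)$ space, or in $O(1)$ time with $O(r\log^\varepsilon r)$ space.*

**Proof of the theorem.** The empty string is trivial, so assume $S$ is nonempty. We divide a cover of $S$ into $M$ *chunks* of at most three consecutive blocks, and store the chunks as the items of Proposition A. We maintain the invariant

> if $M\ge2$, then no chunk spells a substring of $R$.

If $M\ge2$, a smallest cover therefore has a block boundary strictly inside every chunk. Hence $M\le n$ always. We also store one occurrence of each character of $R$ in a dictionary.

For an access, locate the chunk and read the character from $R$. For an edit, do the following.

1. Locate the chunk and its partner. (To append a character, use the last chunk.)
2. Apply the edit to their blocks, by cutting one block and adding or removing a one-character block as needed. This adds at most two blocks.
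3. While two adjacent blocks among these have a concatenation that occurs in $R$, merge them using Proposition B.
4. Divide the result into chunks of two or three blocks, or make a single chunk if only one block remains. Rewrite.

A new chunk with two or three blocks contains an unmergeable pair, so it does not occur in $R$. If there was a partner, its string survives intact and does not occur in $R$, so at least two blocks remain. A new one-block chunk can thus arise only as the sole chunk, and the invariant holds.

Two chunks become between one and four, and a sole chunk becomes one or two. So the rewrite is legal. Each operation makes $O(1)$ calls to the two propositions, and $M\le n$ gives the stated bounds. The initial chunks are obtained by merging and dividing any cover of $S$ as in steps 3 and 4. ∎

The maintained cover has at most $3n$ blocks, compared with $2n-1$ in [1]. The theorem does not depend on this constant.

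## 3. Proof of Proposition A

### 3.1 A tree that needs one repair per rewrite

The items are the leaves, at level 0, of an ordered tree whose root is at level $h\ge1$. The partner of a leaf is an adjacent sibling. Set
$$W_0=1,\qquad W_\ell=100\,\lceil \ell^{1/4}\rceil\, W_{\ell-1},\qquad\text{so that}\qquad \sum_{\ell\ge1}\frac1{W_\ell}\le\frac1{99}.$$

The *load* of an internal node at level $\ell$ is its number of leaves divided by $W_\ell$. Its *defect* is the distance from its load to the interval $[4,9]$, or to $[0,9]$ for the root. A node is *bad* if its defect exceeds 1. We will maintain that

$$\text{every defect is at most 2.}\tag{1}$$

Under (1), all loads are at most 11 and all non-root loads are at least 2. A child contributes at most $11/100$ to its parent's load.

A rewrite has two steps: **replace the leaves, then repair their lowest bad ancestor, if there is one.**

To repair $v$, take the children of $v$ and of an adjacent sibling, or only those of $v$ if it is the root. Their total contribution lies in $[4,22]$. Scan them from left to right, closing a group as soon as its load reaches 4, and add any remainder to the last group. This gives at most five groups, each with load in $[4,9]$. Replace $v$ and the sibling by one new node per group.

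If $v$ was the root, its load exceeded 10, so there are at least two groups. Put a new root above them. If instead the repair leaves the root with one child, delete the root.

A repair creates only nodes of defect 0, and it changes no surviving node's set of leaves or defect. Every internal node has at least two children unless $M=1$, so the required siblings exist.

The initial tree is built bottom-up by the same grouping, with the root at the first level $\ell\ge1$ where $M\le 9W_\ell$. All its defects are 0.

**Lemma 1.** *Invariant (1) holds after each step of every rewrite.*

*Proof.* Suppose it first fails at a node $v$ of level $\ell$. Let $u_0$ be the rewrite in which $v$ last became bad. Let $u_0,\dots,u_t$ be the rewrites of leaves below $v$ from then on, where $u_t$ causes the failure. Other rewrites in this period do not change the subtree of $v$.

Let $\Phi$ be the sum of the defects of the internal nodes strictly below $v$. Just before $u_0$, each of these nodes has defect $\le2\le$ load. Their loads at level $j$ sum to at most $11W_\ell/W_j$. So at that time
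$$\Phi\le\sum_{j\ge1}\frac{11W_\ell}{W_j}\le \frac{W_\ell}{9}.$$

In each of $u_0,\dots,u_{t-1}$, replacing the leaves raises $\Phi$ by at most $\sum_{j\ge1}2/W_j<1/2$. Since $v$ is bad but is not repaired, a bad node strictly below it is repaired, and this lowers $\Phi$ by more than 1. As $\Phi\ge0$, we get $t\le 2W_\ell/9$.

The defect of $v$ was at most 1 before $u_0$. It is therefore now at most
$$1+\frac{2(t+1)}{W_\ell}\le 1+\frac49+\frac1{50}<2,$$
a contradiction. ∎

Every child of a level-$\ell$ node has at least $W_{\ell-1}$ leaves. This has three consequences.

* The node has at most $11W_\ell/W_{\ell-1}=O(\ell^{1/4})$ children.
* The total length below each child is at least $W_{\ell-1}\ge\ell$.
* We have $M\ge W_{h-1}\ge((h-1)!)^{1/4}$, so $h=O(\log M/\log\log M)$. In particular $h=O(w)$.

### 3.2 Constant time per node

Consider a node at level $\ell$ with $k$ children. Let $Y_j$ be the total length below its first $j$ children.

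**Lemma 2.** *A structure of $O(\ell)$ words, built in $O(\ell)$ time, supports each of the following in $O(1)$ worst-case time:*

* *read $Y_j$;*
* *add $+1$ or $-1$ to all of $Y_j,\dots,Y_k$;*
* *given $i$, count the $j$ with $Y_j<i$.*

*Proof.* Divide the additions into phases of $\ell$ additions each. Store the vector $Y$ as
$$Y=A+P+Q.$$
Here $A$ is the value of $Y$ at the start of the previous phase, $P$ is the change during that phase, and $Q$ is the change so far in the current phase. Initially $A=Y$ and $P=Q=0$. Keep $A$ in an array and in a static fusion node.

The entries of $P$ and $Q$ lie in $[-\ell,\ell]$. Store them with an offset of $\ell$, in fields of $\lceil\log(2\ell+1)\rceil$ bits. This takes $O(\ell^{1/4}\log(2\ell+1))=O(w)$ bits. Reading $Y_j$ takes constant time. So does an addition: add to $Q$, or subtract from it, a shifted copy of a stored bit pattern with a 1 in every field.

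We have $|Y_j-A_j|\le2\ell$. Thus the conditions $A_j<i$ and $Y_j<i$ can disagree only if $A_j\in[i-2\ell,i+2\ell)$. The $A_j$ are at least $\ell$ apart, so this concerns at most two of them on each side of $i$. To count, search for $i$ in the fusion node and correct the answer by reading at most four values $Y_j$.

During a phase, $A$ and $P$ do not change. Computing $A+P$ and its fusion node takes $O(k^4)=O(\ell)$ steps, and we perform $O(1)$ of them with each addition. At the end of the phase, set $(A,P,Q)\leftarrow(A+P,Q,0)$ by switching to the new array and fusion node. ∎

### 3.3 The operations

Each internal node stores its children, its number of leaves, $W_\ell$ and the structure of Lemma 2. A locate descends from the root in $O(1)$ time per level and remembers its path.

A rewrite rebuilds the level-1 node on this path in $O(1)$ time. At each higher ancestor it adjusts the leaf count and makes at most one addition. The repair then builds $O(1)$ nodes from scratch, namely the new nodes and their parent. The lengths of their children can be read in constant time each, so this costs $O(h)$ by Lemma 2. Both operations therefore take $O(h)$ time.

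There are at most $M/W_\ell$ non-root nodes at level $\ell$. The space is thus $O(M+h+\sum_\ell \ell M/W_\ell)=O(M)$. This proves Proposition A. ∎

## 4. Proof of Proposition B

Let $L=2\lceil\log(2r+1)\rceil$, so $L=O(w)$.

### 4.1 Pivots

For a nonempty string $z$, let $I(z)\subseteq[1,r]$ be the interval of ranks of the suffixes that start with $z$. If $z$ occurs in $R$, let $2^k$ be the largest power of two dividing an element of $I(z)$. That element $m$ is unique, because between two odd multiples of $2^k$ lies an even one. Call $m$ the *pivot* of $z$. Since $m\pm2^k$ are multiples of $2^{k+1}$,
$$m\in I(z)\subseteq(m-2^k,\;m+2^k).\tag{2}$$

**Lemma 3.** *Given a block $z$, we can find $m$ and $k$ in $O(\log L)$ time with no extra space, or in $O(1)$ time with $O(r\log L)$ words.*

*Proof.* Let $f_p(j)$ be the maximum of $\operatorname{lcp}(T_p,T_q)$ over the multiples $q\in[0,r]$ of $2^j$. It is nonincreasing in $j$. It is attained at the nearest multiple on one side of $p$, so we can compute it, and a maximizing $q$, in $O(1)$ time.

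The given occurrence of $z$ supplies some $p\in I(z)$. For any such $p$,
$$f_p(j)\ge|z|\iff I(z)\text{ contains a multiple of }2^j\iff j\le k.$$
Binary search on $j\le\log r$ therefore finds $k$, and the maximizing $q$ for $j=k$ is $m$.

For constant time, let $\kappa=\lceil\log L\rceil$. For every $p$, store $f_p(0),\dots,f_p(\kappa)$ in a fusion node, labelling each distinct value with the largest $j$ attaining it. For every $p$ divisible by $2^\kappa$, store a second such node for all $j\le\log r$. The space is $O(r\kappa+rL/2^\kappa)=O(r\log L)$.

Searching for $|z|$ in the first node of $p$ gives $\min(k,\kappa)$. If this equals $\kappa$, the maximizing $q$ for $j=\kappa$ lies in $I(z)$, and a search in the second node of $q$ gives $k$. ∎

### 4.2 Prefix search without storing the keys

**Lemma 4** (cf. [7]). *Let $K_1<\dots<K_s$ be $L$-bit keys, each computable from its index in $O(1)$ time. Given a bit string $\rho$, we can list $O(1)$ indices that include those of the first and last keys with prefix $\rho$, if such keys exist. This takes*

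* *$O(\log L)$ time with $O(1+s/L)$ words, or*
* *$O(1)$ time with $O(1+sL^{\varepsilon}/L)$ words.*

*Proof.* By symmetry it suffices to find the index $F(\rho)$ of the first such key. We may assume that it exists, since failed lookups and out-of-range indices can be discarded.

Call a prefix of a key *crowded* if more than $L^2$ keys start with it. There are at most $s/L^2$ crowded prefixes of each length. *Mark* the empty string, and every prefix of a key that extends a crowded prefix by one bit. There are $O(1+s/L)$ marked strings, and they are closed under taking prefixes. Store them in a dictionary with their values of $F$.

Let $\mu$ be the longest marked prefix of $\rho$. Either $\mu=\rho$ or $\mu$ is not crowded, so
$$0\le F(\rho)-F(\mu)<L^2.$$
One binary search finds $|\mu|$, and a second, over at most $L^2$ keys, finds $F(\rho)$. This proves the first bound.

For the second bound, call the pair $(|\mu|,\,F(\rho)-F(\mu))$ the *hint* of $\rho$. It has $O(\log L)$ bits, and together with $\rho$ it yields $F(\rho)$ in constant time. We store the hints of a few prefixes of each key.

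Fix an integer $c>1/\varepsilon$ and let $b=\lceil(L+1)^{1/c}\rceil$. The prefixes of $K_i$ with $F=i$ are exactly those of length at least some $d_i$. For each $i$ and each $0\le j<c$, use (T3) to store the hints of the prefixes of $K_i$ whose length is a multiple of $b^j$ in $[d_i,\,d_i+b^{j+1})$. These are at most $cbs$ hints. They occupy $O(sb\log L+w)=O(sL^\varepsilon+w)$ bits, which is within the bound because $L=O(w)$.

Given $\rho$, let $t_j$ be $|\rho|$ rounded down to a multiple of $b^j$. For each $0\le j<c$, look up the hint of the length-$t_j$ prefix of $\rho$ and list the resulting index.

To see that $i=F(\rho)$ is listed, take the largest $j<c$ with $t_j\ge d_i$. It exists because $t_0=|\rho|\ge d_i$. If $j<c-1$, then $t_j<t_{j+1}+b^{j+1}<d_i+b^{j+1}$. If $j=c-1$, then $t_j\le L<b^{j+1}$. In both cases the hint of this prefix was stored, and it yields $i$. ∎

### 4.3 Concatenation

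**The structure.** For $m\in[1,r]$, let $2^k$ be the largest power of two dividing $m$, and define the window
$$D_m=[1,r]\cap(m-2^k,\,m+2^k).$$
Windows with the same $k$ are disjoint, so $\sum_m|D_m|=O(rL)$.

Fix $m$. For $p\in D_m$, let $\lambda_p=\operatorname{lcp}(T_p,T_m)$, and let $q_p$ be the rank of the suffix obtained by deleting the first $\lambda_p$ characters of $T_p$. Define the key
$$K_p=\begin{cases}(\lambda_p,\;q_p)&\text{if }p<m,\\ (2r-\lambda_p,\;q_p)&\text{if }p\ge m,\end{cases}$$
with each component written in $L/2$ bits. It is computable in $O(1)$ time by (T1). Its first component $e$ determines $\lambda_p=\min(e,2r-e)$.

The keys increase strictly with $p$. Indeed, $\lambda_p\le r$ is nondecreasing up to $m$ and nonincreasing afterwards, so the first component is nondecreasing. When two first components are equal, the same prefix is deleted from both suffixes, which preserves their order.

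Build the structure of Lemma 4 for every window. Together with Lemma 3, this takes $O(r)$ words in the slower version and $O(rL^\varepsilon)$ words in the faster one.

**The query.** For any $p$, we can compute $\operatorname{lcp}(xy,T_p)$ with at most two calls to (T1).

Find the pivot $m$ of $x$, and let $\lambda=\operatorname{lcp}(xy,T_m)\ge|x|$. If $\lambda=|xy|$, we have an occurrence. Otherwise, deleting the first $\lambda$ characters of $xy$ leaves a nonempty suffix $y'$ of $y$, which is again a block. For the window of $m$ we have
$$p\in I(xy)\iff p\in D_m,\quad \lambda_p=\lambda\quad\text{and}\quad q_p\in I(y').\tag{3}$$

To check (3), suppose $T_p$ starts with $xy$. Then $p\in I(x)\subseteq D_m$ by (2). Also, $T_p$ agrees with $T_m$ for exactly $\lambda$ characters and continues with $y'$. Conversely, the right side says that $T_p$ starts with the first $\lambda$ characters of $xy$ followed by $y'$.

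Find the pivot $m'$ of $y'$ and its exponent $k'$. By (2), $I(y')$ is covered by the two intervals
$$J^-=[m'-2^{k'},\,m')\qquad\text{and}\qquad J^+=[m',\,m'+2^{k'}).$$
Consider the four sets $\{e\}\times J^\pm$ with $e\in\{\lambda,2r-\lambda\}$. Since $2^{k'}$ divides $m'$, each consists of all $L$-bit strings with one particular prefix. Query the structure of $D_m$ with these four prefixes. For each of the $O(1)$ listed ranks $p$, test whether $T_p$ starts with $xy$. Return an occurrence if some test succeeds, and otherwise report that there is none.

**Correctness.** Any returned occurrence has been verified. Conversely, suppose $xy$ occurs. By (3), there is a key $(e,q)$ with $e\in\{\lambda,2r-\lambda\}$ and $q\in I(y')$.

If $q\ge m'$, consider the first key in $\{e\}\times J^+$. If $q<m'$, consider the last key in $\{e\}\times J^-$. In either case the index of this key is listed. Its second component lies between $q$ and $m'$, and both of these belong to the interval $I(y')$. By (3), its index passes the test.

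A query uses Lemma 3 at most twice and Lemma 4 at most four times, plus constant work. It therefore takes $O(\log L)=O(\log\log r)$ time in the slower version and $O(1)$ time in the faster one. This proves Proposition B and completes the proof of the theorem. ∎
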